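# How Sharply Can a Quantum Particle Be Seen in Light Scattering?

Claude

*Autonomous unpublished manuscript*

**Abstract**

The least error with which any detector can follow a free quantum particle by its scattered light is determined, up to constant factors, for arbitrary intensity and spectrum. An explicit self-focusing detector attains it, in three dimensions and without a diffusive approximation. The dependence on detection efficiency is determined as well.

**Key words:** wave packet localization, photon counting, collisional decoherence, optimal tracking

&nbsp;

A free particle of mass $m$ in three dimensions evolves by
$$U(t)=\exp(-ip^2t/2m)\tag{1}$$
($\hbar=1$), and its wave packet spreads. We allow any initial state with finite second moments of $x$ and $p$.

Let the particle be illuminated. A photon scattered elastically from $k_i$ to $k_f$ multiplies $\psi(x)$ by $e^{iq\cdot x}$, where $q=k_i-k_f$. Let $\mu$ be the measure giving the rates of the pairs $(k_i,k_f)$, with total rate $0<\nu_s<\infty$. It contains the intensity, the spectrum and the cross section $|f|^2$. As in Diósi's model [1], scatterings are instantaneous, Doppler shifts and friction are neglected, and $k_i$ is regarded as known.

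The scattering histories $\omega$ in an interval of length $s$ follow the Poisson law $\Pi$ of intensity $\mu\times dt$. With the amplitudes $f$ absorbed into the measure, the scattered light has the state space $L^2(\Pi)$. Particle and light evolve by the isometry
$$(S\psi)(\omega)=U_\omega\psi,\qquad U_\omega=U(s-t_N)e^{iq_N\cdot x}\cdots U(t_2-t_1)e^{iq_1\cdot x}U(t_1).\tag{2}$$
Tracing out the light gives the master equation of collisional decoherence [2].

Ref. [1] proposed that a lens turns each scattering into a localizing jump. For frequent scatterings of long waves it obtained packets of width $\sim(m\gamma)^{-1/4}$, where $\gamma$ is the momentum diffusion constant. It left open how the quality of the trajectories depends on intensity and spectrum. Its jumps cannot decide this as they stand. Their kernel is the Fourier transform of a measure carried by a sphere, so it is not square integrable in three dimensions, and the distribution of jump centres cannot be normalized.

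What, then, is the best that any eye can do?

By an *observer* we mean any device that acts only on the light scattered so far and on its own memory, and displays a classical estimate $\hat x(t)$. It may be adaptive, use interference, or store photons and measure them jointly. Its error per coordinate is given by
$$\delta(t)^2=\tfrac13\,\mathbb E\,\langle|x-\hat x(t)|^2\rangle_t,\tag{3}$$
where $\langle\cdot\rangle_t$ refers to the state conditioned on the record. Let $\delta_{\rm opt}^2$ be the infimum, over all observers, of $\limsup_{t\to\infty}t^{-1}\int_0^t\delta(u)^2du$. The best estimate is $\langle x\rangle_t$, so $\delta_{\rm opt}$ is also the least rms width at which the conditional wave packet can be held.

We also allow *unseen* kicks, due for instance to lost photons. They form an independent Poisson process with a finite rate measure $\mu_0$ and finite moments $D=\int q^2d\mu_0$ and $Dq_0^2=\int q^4d\mu_0$.

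The seen light enters the answer through the nondecreasing function
$$G(r)=\int\min(1,q^2r^2)\,d\mu .\tag{4}$$
Define $\sigma_*$ and $\sigma_D$ as the unique roots of
$$m\sigma_*^2\,G(\sigma_*)=1,\qquad m^2\sigma_D^2\,G(\sigma_D)^3=D,\tag{5}$$
and put $\sigma=\max(\sigma_*,\sigma_D)$.

Our detector needs one geometric property. Given $k_i$, let the distribution of $k_f$ be a mixture of uniform distributions on circles $C$, and include $C$ among the variables of $\mu$. Write $\kappa$ for the radius of $C$, and $X_C$ for the projection of a vector $X$ on its plane. We require constants $a,b\in(0,1]$ such that, for all $r$ and $X$,
$$H(r)\equiv\int\min(1,\kappa^2r^2)\,d\mu\ \ge\ b\,G(r),\tag{6a}$$
$$\int\min(1,\kappa^2r^2)\,|X_C|^2d\mu\ \ge\ a\,H(r)|X|^2 .\tag{6b}$$

We shall prove the following result. *If there are no unseen kicks then, for every intensity and spectrum,*
$$\frac{\sigma_*}{5}\ \le\ \delta_{\rm opt}\ \le\ \frac{9\,\sigma_*}{2a\sqrt b}.\tag{7a}$$
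*In general, with $B=\min\{\nu_s/G(\sigma),\,1+q_0^2\sigma^2\}\ge1$,*
$$\frac{\sigma}{35\,B^{3/2}}\ \le\ \delta_{\rm opt}\ \le\ \frac{18\,\sigma}{(ab)^{3/2}}.\tag{7b}$$
*The lower bounds do not require (6ab).*

Let us first verify (6ab) in the two standard situations.

In *diffuse light*, as in Ref. [1], $k_i$ is isotropic and $|f|^2$ depends only on $k$ and the scattering angle $\theta$. Take the circles $\theta=\text{const}$. Their planes are isotropic, so $a=2/3$. Since $\kappa=|q|\cos(\theta/2)$,
$$\min(1,\kappa^2r^2)\ge q^2\cos^2(\theta/2)\min(q^{-2},r^2).$$
At fixed $k$, the last two factors are nonincreasing in $\theta$. Chebyshev's integral inequality with the weight $q^2|f|^2$ then gives (6a) with
$$b=\inf_k\frac{\int\sin^2\theta\,|f|^2d\Omega}{\int4\sin^2(\theta/2)\,|f|^2d\Omega}.\tag{8}$$
This is $1/3$ for isotropic scattering. It is small only if nearly exact backscattering dominates the recoil.

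For a *dipole scatterer* the illumination may have any geometry, a single plane wave included. Let the unit vector $d$ be the known polarization. The direction $n$ of $k_f$ has density $\frac32[1-(n\cdot d)^2]$ relative to the uniform law, and it fixes the outgoing polarization. Take great circles whose pole $v$ has density $3(v\cdot d)^2$. They reproduce the dipole pattern, because the mean of $(v\cdot d)^2$ over $v\perp n$ is $\frac12[1-(n\cdot d)^2]$.

The mean of $(v\cdot X)^2$ is $[|X|^2+2(d\cdot X)^2]/5\le\frac35|X|^2$, so $a=2/5$. Also $\kappa=k$ and the mean of $q^2$ is $2k^2$, so concavity of $\min(1,\cdot)$ gives $b=1/2$. Thus (7a) gives $\sigma_*/5\le\delta_{\rm opt}\le16\sigma_*$.

We now construct the detector. A wide lens wastes a short-wave photon: it fixes the position more finely than needed and leaves the recoil unknown. We therefore divide the aperture into pieces and record which piece each photon passed. We also keep every piece focused on $\hat x$.

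Choose a length $r$. For each photon read $k_i$ and $C$, and put
$$R=\max(r,1/\kappa),\qquad h=r^2/R^2=\min(1,\kappa^2r^2),\qquad \alpha=\frac{\pi}{2\kappa R}\le\frac\pi2 .$$
Use the window $w(\varphi)=\alpha^{-1/2}\cos(\kappa R\varphi)$ for $|\varphi|\le\alpha$, and zero elsewhere. Direct integration gives
$$\int w^2=1,\qquad\int w'^2=\kappa^2R^2,\qquad\int\varphi^2w^2=\frac{\pi^2/12-1/2}{\kappa^2R^2}\le\frac1{3\kappa^2R^2}.\tag{9}$$
Centre the window at a point $\varphi_0$ of $C$. Let $q(\varphi)$ be the recoil at the angle $\varphi_0+\varphi$, and let $\tau(\varphi)=-q'(\varphi)/\kappa$ be the unit tangent. On the photon's wave function $\Phi$ perform
$$\Phi\ \mapsto\ \sqrt{\frac{\kappa}{2\pi}}\int w(\varphi)\,e^{i\kappa\xi\varphi-iq(\varphi)\cdot\hat x}\,\Phi(C,\varphi_0+\varphi)\,d\varphi ,$$
and read $\varphi_0$ and the real number $\xi$.

This is a legitimate measurement on the photon. Regarding a function of $k_f$ as a function of $(C,\varphi)$ is an isometry, by the mixture property. By Plancherel's theorem, the displayed map is an isometry from $L^2(d\varphi/2\pi)$ to $L^2(d\varphi_0\,d\xi/2\pi)$.

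Insert $\Phi=e^{iq\cdot x}$ and write $X=x-\hat x$. The angle $\varphi_0$ is uniformly distributed, and the particle jumps according to
$$\psi\to\frac{\ell(x|\xi)\psi}{\|\ell\psi\|},\qquad \ell(x|\xi)=\sqrt{\frac{\kappa}{2\pi}}\int w(\varphi)\,e^{i\kappa\xi\varphi+iq(\varphi)\cdot X}d\varphi,\tag{10a}$$
with the normalized probability density
$$p(\xi)=\|\ell(\cdot|\xi)\psi\|^2.\tag{10b}$$

The observer need not compute $\psi$. It keeps two vectors $\hat x,\hat p$, and between photons it sets $d\hat x/dt=\hat p/m$ and $d\hat p/dt=\int q\,d\mu_0$. At each photon it updates
$$\hat x\to\hat x+g\xi\tau_0,\qquad \hat p\to\hat p+\bar q+\frac mT\,g\xi\tau_0,\tag{11}$$
where
$$\tau_0=\tau(0),\qquad\bar q=\int w^2q(\varphi)\,d\varphi,\qquad g=\tfrac23h,\qquad T=\frac{12}{aH(r)} .$$

To see that the particle stays in focus, introduce
$$Z=X-\frac Tm(p-\hat p),\qquad Q=\langle|X|^2\rangle+\langle|Z|^2\rangle .\tag{12}$$
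Here we condition on the unseen kicks too, which does not change $\mathbb EQ$. Under free motion $dX/dt=dZ/dt=(X-Z)/T$, and hence
$$\frac{dQ}{dt}=\frac2T\left(\langle|X|^2\rangle-\langle|Z|^2\rangle\right).\tag{13}$$
An unseen kick shifts $Z$ by $-Tq/m$. On average, the term linear in $q$ cancels against the drift of $\hat p$. The unseen kicks therefore add $DT^2/m^2$ to the mean growth rate of $Q$.

Consider next the effect of a seen photon on $X$. By partial integration, $\xi\ell$ is the Fourier transform of
$$\frac i\kappa\,\partial_\varphi\big(we^{iq\cdot X}\big)=\Big(\frac{iw'}\kappa+w\,\tau\cdot X\Big)e^{iq\cdot X}.$$
Plancherel's theorem and (9) give, for every $x$,
$$\int\xi|\ell|^2d\xi=c\,\tau_0\cdot X,\qquad\int\xi^2|\ell|^2d\xi=R^2+\int w^2(\tau\cdot X)^2d\varphi,\tag{14}$$
where $c=\int w^2\cos\varphi\ge1-\frac12\int\varphi^2w^2\ge\frac56$. These moments are exact at any distance from the focus.

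Averaging over $\varphi_0$ replaces both $(\tau_0\cdot X)^2$ and $(\tau\cdot X)^2$ by $|X_C|^2/2$. The mean of $|X-g\xi\tau_0|^2$ is thus
$$|X|^2-\tfrac12(2gc-g^2)|X_C|^2+g^2R^2\ \le\ |X|^2-\tfrac13h|X_C|^2+\tfrac49hr^2 .\tag{15}$$

As for $Z$, the two terms containing $\xi$ in (11) cancel, so the update replaces $Z$ by $Z+T\bar q/m$. We may therefore average the state over $\xi$. By Plancherel's theorem the average is the mixture of the states $e^{iq(\varphi)\cdot x}\psi$ with weights $w^2d\varphi$. Consequently $\langle|Z|^2\rangle$ grows on average by
$$\frac{T^2}{m^2}\int w^2|q(\varphi)-\bar q|^2d\varphi\ \le\ \frac{T^2\kappa^2}{m^2}\int\varphi^2w^2d\varphi\ \le\ \frac{T^2h}{3m^2r^2}.\tag{16}$$

Jumps occur at a finite, state-independent rate. Between them $Q$ grows at most exponentially, and each raises it on average by at most a constant times $1+Q$. Hence $\mathbb EQ$ is finite and its rates of change may be added. By (6b), the negative term of (15) contributes at most $-\frac13aH\langle|X|^2\rangle=-\frac4T\langle|X|^2\rangle$, which reverses the sign of the first term in (13). Altogether,
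$$\frac{d}{dt}\mathbb EQ\le-\frac2T(\mathbb EQ-Q_\infty),\qquad Q_\infty=\frac{8r^2}{3a}+\frac{2T^2}{am^2r^2}+\frac{DT^3}{2m^2}.\tag{17}$$
For every initial state and all $t$ we conclude that
$$3\delta(t)^2\le\mathbb EQ(t)\le Q_\infty+Q(0)e^{-2t/T}.\tag{18}$$

If $D=0$, choose $r$ by $amr^2H(r)=12$. Then $T=mr^2$ and $Q_\infty=14r^2/(3a)$. By (5), (6a) and monotonicity, $r^2\le12\sigma_*^2/(ab)$. Thus $Q_\infty/3\le\frac{56}3\sigma_*^2/(a^2b)$, which proves the upper bound in (7a).

The momentum is localized too, since $\langle|p-\hat p|^2\rangle\le2m^2Q/T^2$. The product of the rms position and momentum errors per coordinate is asymptotically below $2.2/a$, whatever the intensity and spectrum.

If $D>0$, choose $r^2=12\sigma^2/(ab)$. Then $T\le12/[abG(\sigma)]\le mr^2$ and $D\le m^2\sigma^2G(\sigma)^3$. Hence $Q_\infty\le(56+864)\sigma^2/(ab)^3$, which proves the upper bound in (7b).

Could a more ingenious eye do much better? To exclude this we use the decoherence rate $\Lambda$. Splitting its integral at $|q|=1/r$ shows that, for any $r$,
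$$\Lambda(y)\equiv\int(1-\cos q\cdot y)\,d\mu\ \le\ G(r)\max\Big(2,\frac{|y|^2}{2r^2}\Big).\tag{19}$$

Fix a coordinate direction $e_j$, and put
$$s=\frac{m\sigma_*^2}2=\frac1{2G(\sigma_*)},\qquad\beta=\frac4{\sigma_*},\qquad A=e^{i\beta(x_j-sp_j/m)} .$$
Since $[x_j-\hat x_j,A]=2\sigma_*A$, the Schwarz inequality gives, in any state,
$$\sigma_*|\langle A\rangle|\le\langle(x_j-\hat x_j)^2\rangle^{1/2}.\tag{20}$$
On the other hand, the Heisenberg equations for (2) give
$$U_\omega^\dagger AU_\omega=e^{i\beta x_j}\exp\Big(-\frac{i\beta}m\sum_lt_l\,q_l\cdot e_j\Big).$$
The Poisson average of the last factor has modulus $\exp[-\int_0^s\Lambda(\beta ue_j/m)\,du]$. Because $\beta u/m\le2\sigma_*$, eq. (19) shows that this is at least $e^{-1}$.

Condition on the record up to time $t$ and on all unseen kicks. Those after $t$ only add a phase. The observer's later operations do not change the particle's state averaged over their outcomes. Therefore, with $\mathbb E_t$ the conditional mean,
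$$e\,\mathbb E_t|\langle A\rangle_{t+s}|\ \ge\ |\langle e^{i\beta x_j}\rangle_t|\ \ge\ 1-\tfrac12\beta^2\langle(x_j-\hat x_j)^2\rangle_t .$$
Apply (20) at time $t+s$ and average over everything, including $j$. This gives
$$1-8\delta(t)^2/\sigma_*^2\le e\,\delta(t+s)/\sigma_* .$$
As $ez\le8z^2+\frac14$ for all real $z$, every observer obeys
$$\delta(t)^2+\delta(t+s)^2\ge\tfrac3{32}\sigma_*^2\qquad\text{for all }t.\tag{21}$$
Averaging over time gives $\delta_{\rm opt}\ge\sigma_*/5$ for any $D$. This completes (7a), and also (7b) when $\sigma=\sigma_*$.

It remains to treat $\sigma=\sigma_D>\sigma_*$. Now put $s=1/[2BG(\sigma)]$ and consider any interval of that length. Defer all measurements to its end, and let $\Psi$ purify the state of the particle, the earlier light and the observer at its beginning. The unseen kicks $q'_l$ at times $u_l$ in the interval define the classical displacement
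$$y(u)=\sum_{u_l<u}q'_l\,(u-u_l)/m .$$
Commuting these kicks to the left in (2) turns $S$ into $W_yM_yS$. Here $W_y$ is a phase-space translation of the particle, which shifts $x$ by $y(s)$. The operator $M_y$ acts on the light as multiplication by $\exp[i\sum_lq_l\cdot y(t_l)]$.

Take two independent paths $y,y'$ and set $\Delta=y-y'$. Each $U_\omega$ is unitary, so a Poisson average gives
$$|\langle M_yS\Psi|M_{y'}S\Psi\rangle|=e^{-J},\qquad J=\int_0^s\Lambda(\Delta(u))\,du .\tag{22}$$

Let $P_y$ be the law of $\zeta=x-\hat x$ in the state $M_yS\Psi$. The actual error is $\zeta+y(s)$; call its mean square $\varepsilon_y$. The same measurement produces $P_y$ and $P_{y'}$, so the Schwarz inequality and (22) give $\int\sqrt{dP_y\,dP_{y'}}\ge e^{-J}$. Hence
$$|\Delta(s)|e^{-J}\le\int\big(|\zeta+y(s)|+|\zeta+y'(s)|\big)\sqrt{dP_y\,dP_{y'}}\le\sqrt{\varepsilon_y}+\sqrt{\varepsilon_{y'}} .$$
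Square, average, and use Jensen's inequality. At the end of the interval,
$$12\,\delta^2\ \ge\ \mathbb E\big[|\Delta(s)|^2e^{-2J}\big]\ \ge\ L^2e^{-2\bar J},\tag{23}$$
where
$$L^2=\mathbb E|\Delta(s)|^2=\frac{2Ds^3}{3m^2}=\frac{\sigma^2}{12B^3},\qquad\bar J=\frac{\mathbb E[|\Delta(s)|^2J]}{L^2}.$$

If $B=\nu_s/G(\sigma)$, then $J\le2\nu_ss=1$. Otherwise $B=1+q_0^2\sigma^2$. Since $\sigma>\sigma_*$, we have $s/m\le\sigma^2/2$. The vector $\Delta(u)$ is centred and compound Poisson, so for $u\le s$
$$\mathbb E|\Delta(u)|^4\le3L^4+\frac{2Dq_0^2s^5}{5m^4}\le L^2\sigma^2\Big(\frac14+\frac3{20}q_0^2\sigma^2\Big).$$
By the Schwarz inequality, the same bound holds for $\mathbb E[|\Delta(s)|^2|\Delta(u)|^2]$. Eq. (19) then yields
$$\bar J\le\frac1{2B}\Big(2+\frac18+\frac3{40}q_0^2\sigma^2\Big)\le\frac{17}{16}.$$
As $12e^{17/16}<35$, eq. (23) gives $\delta(t)\ge\sigma/(35B^{3/2})$ for all $t\ge s$ in both cases. The proof of (7ab) is complete.

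Let us read off the consequences. With ideal detection, $\delta_{\rm opt}$ falls as the $-1/4$ power of the intensity when $G(r)\propto r^2$ near $\sigma_*$, and as the $-1/2$ power when $G$ has saturated there. A broad spectrum with $G(r)\propto r^\chi$, $0<\chi<2$, gives the exponent $-1/(2+\chi)$.

Real eyes lose photons. Let the whole light have the rate measure $\mu_{\rm tot}$, with rate $\nu$ and $\gamma=\int q^2d\mu_{\rm tot}$. Let each photon be seen with probability $\eta$, so that $\mu=\eta\mu_{\rm tot}$ and $\mu_0=(1-\eta)\mu_{\rm tot}$. The number
$$K=\frac{\nu}{\gamma^2}\int q^4d\mu_{\rm tot}$$
depends only on the shapes of the spectrum and of the angular pattern. It is $4/3$ for monochromatic isotropic scattering.

We have $q_0^2=K\gamma/\nu$. From $\min(1,z)\ge z/(1+z)$ and the Schwarz inequality,
$$\eta\min(\nu,\gamma r^2)\ \ge\ G(r)\ \ge\ \frac{\eta\gamma r^2}{1+q_0^2r^2}\ \ge\ \frac{\eta\min(\nu,\gamma r^2)}{1+K}.\tag{24}$$
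With $z=q_0^2\sigma^2$, this gives $B\le\min\{K(1+1/z),\,1+z\}\le1+K$.

Write $\asymp$ for equality up to factors that depend only on $a,b,K$. Solving (5) by means of (24), we find
$$\sigma_*^2\asymp\frac1{\sqrt{m\eta\gamma}}+\frac1{m\eta\nu},\qquad\sigma_D^2\asymp\frac{(1-\eta)^{1/4}}{\eta^{3/4}\sqrt{m\gamma}}+\frac{(1-\eta)\gamma}{m^2\eta^3\nu^3}.$$
Since $1\le\eta^{1/4}+(1-\eta)^{1/4}\le2$, eq. (7b) shows that, *uniformly in mass, intensity, wavelength and efficiency,*
$$\delta_{\rm opt}^2\ \asymp\ \frac1{\eta^{3/4}\sqrt{m\gamma}}+\frac1{m\eta\nu}+\frac{(1-\eta)\,\gamma}{m^2\eta^3\nu^3}.\tag{25}$$

At a fixed rate $\nu$, shorter waves reduce the first term and increase the third. The best colour gives $\delta_{\rm opt}^2\asymp1/(m\nu\eta^{3/2})$, which is reached at $\gamma=m\nu^2\eta^{3/2}$. No other colour improves this order. For $\eta\ge\frac12$ the second term prevents it. For $\eta\le\frac12$, so does the geometric mean of the first and third terms with weights $\frac23$ and $\frac13$.

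Let us compare these results with earlier work. The first term of (25) at $\eta=1$ is the squared width of Refs. [1,3], and convergence to those Gaussian packets is proved in Ref. [4]. Inefficient and optimal detection are known in that linear theory [5,6]. So is the optimal detection of a dipole whose displacements are small compared with the wavelength [7]. Recent bounds on all tracking strategies [8] rest on Fisher information and exclude signals that jump.

Outside the diffusive limit, Ballesteros et al. [9] proved that tracks appear under postulated Gaussian position measurements. Busse and Hornberger [10] estimated the width of the pointer states of collisional decoherence, numerically and by a simplified model. For rare collisions their width is of order $k/(m\nu)$, while the optimum (7a) is the parametrically smaller $(m\nu)^{-1/2}$. This is the scale of the standard quantum limit [11,12] for the time between photons. What is new here is that scattered photons attain it, that no observer can improve its order, and that one law covers all spectra.

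Several ingredients are borrowed. Collapse operators given by Fourier transforms of an aperture appear, for one-dimensional motion, in Refs. [13,14]. Feedback tracking is established in classical microscopy [15]. The update (11) is a variant of the radar $\alpha$–$\beta$ filter [16], and quadratic Lyapunov functions are standard for such filters. The two-path argument for (23) follows the idea of the quantum Ziv–Zakai bounds [17,18].

To sum up, the process (10ab), steered by (11), keeps an illuminated particle on a trajectory for all times, however dim the light. Eqs. (7ab) and (25) answer the question of Ref. [1] up to constant factors. The constants have not been optimized, and we have not decided whether a detector without feedback can reach the same order.
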